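\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\len}{\mathscr H^1}
\newcommand{\dd}{\mathrm d}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the sharp quantitative honeycomb theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp quantitative form of Hales' honeycomb theorem due to Caroccia and Maggi. It combines a calibration identity, an almost-monotonicity inequality, and the maximum principle on the triangular lattice. The passage from Hales' theorem to its quantitative form requires no regularity theory and no isoperimetric inequality for polygons.
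\end{abstract}

\maketitle

\section{Introduction}

Hales \cite{Hales} proved that regular hexagons are the most economical way of dividing a compatible flat torus into regions of unit area. Caroccia and Maggi \cite{CM} then showed that the excess perimeter of any other division controls the square of its distance from a honeycomb. The purpose of this note is to give an elementary derivation of the second result from the first.

The setting is that of \cite{CM}. Let $\ell=(12)^{1/4}/3$ and $\lambda=\sqrt3\,\ell$, and let $\Lambda$ be the triangular lattice generated by $(\lambda,0)$ and $(\lambda/2,3\ell/2)$. The open Voronoi cell $H_a$ of $a\in\Lambda$ is a regular hexagon with center $a$, side $\ell$ and area one. Fix integers $N_1,N_2\ge2$ with $N_2$ even, and set
\[
\Gamma=N_1\lambda\,\Z\times N_2\frac{3\ell}2\,\Z\subset\Lambda\,,\qquad
\T=\R^2/\Gamma\,,\qquad N=|\T|=N_1N_2\,.
\]
A {\it tiling} is a family $\E=\{\E(h)\}_{h=1}^N$ of sets of finite perimeter, called chambers, which partition $\T$ up to null sets. It is a {\it unit-area tiling} if $|\E(h)|=1$ for all $h$. Perimeter and distance are defined by
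\[
P(\E)=\frac12\sum_{h=1}^NP(\E(h))\,,\qquad
\dd(\E,\F)=\frac12\sum_{h=1}^N|\E(h)\Delta\F(h)|=\sum_{h=1}^N|\E(h)\setminus\F(h)|\,.
\]
The projections of the hexagons $H_a$, listed in a fixed order, form the {\it reference honeycomb} $\HH=\{\HH(h)\}_{h=1}^N$. The deficit and the asymmetry of a tiling are
\[
\de(\E)=P(\E)-P(\HH)\,,\qquad \alpha(\E)=\inf\dd(\hat\E,v+\HH)\,,
\]
where $v$ ranges over $\R^2$ and $\hat\E$ over the relabelings of $\E$. We take as known {\it Hales' honeycomb theorem} \cite[Theorem 3]{Hales}, in the formulation that is also the starting point of \cite{CM}:
\begin{equation}\label{hales}
\begin{gathered}
\text{every unit-area tiling $\E$ satisfies $\de(\E)\ge0$,}\\
\text{with equality only if $\E$ is a relabeling of a translate of $\HH$.}
\end{gathered}
\end{equation}
The result to be proved is \cite[Theorem 1.1]{CM}.

\begin{theorem}[Caroccia--Maggi]\label{thm main}
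There is $\kappa=\kappa(\T)>0$ such that every unit-area tiling $\E$ of $\T$ satisfies
\[
P(\E)\ge P(\HH)\,\big\{1+\kappa\,\alpha(\E)^2\big\}\,.
\]
\end{theorem}

\begin{remark}
The exponent $2$ is optimal \cite[Remark 1.2]{CM}. In the definition of $\alpha$ one may equivalently restrict $v$ to the fundamental domain $[0,\lambda]\times[0,3\ell/2]$ of $\Lambda$. The range $[0,\lambda]\times[0,\ell]$ printed in the arXiv version of \cite{CM} has to be read in this way, as the tiling $(0,5\ell/4)+\HH$ shows.
\end{remark}

Hales' theorem is used only in a final compactness argument, which reduces Theorem \ref{thm main} to the following local statement. Here the areas are unconstrained, and we set
\[
V(\E)=\sum_{h=1}^N\big||\E(h)|-1\big|\,.
\]

\begin{theorem}\label{thm local}
There are $\e_0,C_0>0$, depending only on $\T$, such that every tiling $\E$ with $\dd(\E,\HH)\le\e_0$ satisfies $\de(\E)\ge0$ and
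\[
\inf_{v\in\R^2}\dd(\E,v+\HH)\le C_0\,\big(\sqrt{\de(\E)}+V(\E)\big)\,.
\]
\end{theorem}

The only earlier proof of Theorem \ref{thm main} known to us is the original one. It uses the selection principle of \cite{CL} and volume-fixing variations to pass to almost-minimizing tilings. These are parametrized over the honeycomb by regularity theory and the improved convergence theorem of \cite{CLM}. Each chamber is then compared with a regular hexagon by means of the quantitative polygonal isoperimetric inequality of \cite{IN}, and finally the hexagons are aligned with one another. Related chamber-by-chamber estimates for planar clusters are obtained in \cite{CDM}.

We work instead with a single map $w$, which sends each chamber to the center of the corresponding hexagon. Computing $\Div w$ expresses the deficit as a squared $L^2$-norm of the tilt of the interfaces. It follows that $w$ is almost monotone, so that across each edge of the honeycomb area is exchanged essentially in one direction only. Hence $\dd(\E,\HH)$ is controlled by the $3N$ net exchanges. These form a flow on the edges of the triangular lattice, whose divergence is given by the areas, whose curl is controlled by the tilt, and whose mean is removed by a translation. Such a flow must be small.

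Several ingredients come from elsewhere. The formula for the deficit is a paired calibration in the sense of Lawlor and Morgan \cite{LM}. Local calibrations of networks with $120$ degree junctions were constructed by Pluda and Pozzetta \cite{PP} and by Fischer, Hensel, Laux and Simon \cite{FHLS}. The latter authors retain the calibration error as a tilt excess and prove $L^1$-local minimality in planar domains; the assertion $\de(\E)\ge0$ in Theorem \ref{thm local} is a periodic analogue of their result. Nobili and Novaga \cite{NN} applied local minimality of networks to honeycombs with almost equal areas. Closest in spirit is the work of Hensel and Laux \cite{HL}, who replace regularity theory by a calibration in the quantitative isoperimetric inequality for balls, and who suggest doing the same for clusters. Looking at the monotonicity of $w$, and at a graph Laplacian on the centers, is familiar from semi-discrete optimal transport, see e.g.\ \cite{BK}. Lastly, Lemma \ref{lemma confine} adapts the classical elimination argument for partitions, see \cite{Leonardi} and \cite[Lemma 30.2]{Maggi}. What we add is the passage from tilt to distance, in Lemma \ref{lemma monotone} and Theorem \ref{thm confined}.

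Section \ref{section monotone} introduces $w$ for tilings whose chambers stay near their hexagons, and section \ref{section confined} proves stability in this class. Section \ref{section proofs} removes the restriction and completes the proofs. Apart from \eqref{hales}, we only use basic facts on sets of finite perimeter, all found in \cite{Maggi}. The letter $C$ denotes positive constants depending only on $\T$.

\section{An almost-monotonicity inequality for confined tilings}\label{section monotone}

For $a,b\in\Lambda$ we write $a\sim b$ if $|a-b|=\lambda$, that is, if $H_a$ and $H_b$ share an edge. Let
\[
I_a=\{x\in\R^2:\dist(x,H_a)\le\ell/3\}\,.
\]
This set lies in the closed disk of radius $4\ell/3$ about $a$, while distinct non-adjacent points of $\Lambda$ are at distance at least $3\ell$. Thus
\begin{equation}\label{separated}
\dist(I_a,I_b)\ge\ell/3\qquad\text{unless $a=b$ or $a\sim b$}\,.
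\end{equation}
Since $\Gamma$ contains no vector of length $\lambda$, the projection $\pi:\R^2\to\T$ is injective on each $I_a$. Define $h(a)$ by $\pi(H_a)=\HH(h(a))$, and fix a set $\Lambda_0\subset\Lambda$ of $N$ representatives of $\Lambda/\Gamma$.

A tiling $\F$ is {\it confined} if $\F(h(a))\subset\pi(I_a)$ for every $a\in\Lambda$, up to null sets. In this case the sets
\[
F_a=I_a\cap\pi^{-1}\big(\F(h(a))\big)\,,\qquad a\in\Lambda\,,
\]
form a locally finite partition of $\R^2$ into sets of finite perimeter, with $F_{a+\gamma}=F_a+\gamma$ for $\gamma\in\Gamma$. We set
\[
w=\sum_{a\in\Lambda}a\,1_{F_a}\,,\qquad w_0=\sum_{a\in\Lambda}a\,1_{H_a}\,,\qquad J=\bigcup_{a\in\Lambda}\pa^*F_a\,,
\]
where $\pa^*$ is the reduced boundary. The maps $w(x)-x$ and $w_0(x)-x$ are $\Gamma$-periodic.

Let $\len$ be the one-dimensional Hausdorff measure. By \cite[Proposition 29.4]{Maggi}, $\len$-a.e.\ point of $J$ lies on exactly two reduced boundaries $\pa^*F_a$ and $\pa^*F_b$, whose outer normals are opposite there, and $P(\F)=\len(J/\Gamma)$. By \eqref{separated} we must have $a\sim b$. At such a point we define the unit vectors
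\[
\nu=\nu_{F_a}\,,\qquad n=\frac{b-a}\lambda\,.
\]
Thus $\nu$ is the normal to the interface, and $n$ is the normal to the corresponding edge of the honeycomb. Exchanging $a$ and $b$ reverses both vectors, which does not affect the formulas below. With $(x_1,x_2)^\perp=(-x_2,x_1)$, the Gauss--Green theorem gives
\begin{equation}\label{div}
\Div w=\lambda\,(n\cdot\nu)\,\len|_J\,,\qquad
\Div w^\perp=\lambda\,(n^\perp\cdot\nu)\,\len|_J\,,
\end{equation}
in the sense of distributions.

\begin{lemma}\label{lemma calibration}
If $\F$ is a confined tiling, then
\begin{equation}\label{tilt}
\de(\F)=\frac12\int_{J/\Gamma}|\nu-n|^2\,d\len\ge0\,.
\end{equation}
\end{lemma}

\begin{proof}
The divergence of the periodic field $w(x)-x$ has zero integral on $\T$. By \eqref{div}, this means that $\int_{J/\Gamma}n\cdot\nu\,d\len=2N/\lambda$. For $\F=\HH$ we have $\nu=n$, so that $2N/\lambda=P(\HH)$. Therefore $\de(\F)=\int_{J/\Gamma}(1-n\cdot\nu)\,d\len$, which is \eqref{tilt}.
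\end{proof}

The map $w_0$ is monotone: $(w_0(y)-w_0(x))\cdot(y-x)\ge0$. The next lemma is the key observation. It bounds, linearly in the deficit, the measure of a set of pairs on which $w$ violates this inequality.

\begin{lemma}\label{lemma monotone}
Let $\F$ be confined, let $a\sim b$, and let $X\subset F_a$ and $Y\subset F_b$ be measurable sets such that $(b-a)\cdot(y-x)<0$ for all $x\in X$ and $y\in Y$. Then
\[
|X|\,|Y|\le C\,\de(\F)\,.
\]
\end{lemma}

\begin{proof}
Since $\lambda+4\ell/3<2$, both sets lie in the closed disk $B$ of radius $2$ about $a$. Setting $X_z=X\cap(Y-z)$, Fubini's theorem gives
\[
|X|\,|Y|=\int_{\{|z|\le4\}}|X_z|\,dz\,.
\]
Fix $z$ with $X_z\ne\emptyset$. Then $b\cdot z<a\cdot z$, so the set
\[
U=\bigcup\big\{F_c:c\in\Lambda\,,\ c\cdot z\ge a\cdot z\big\}
\]
contains $X$ and is disjoint from $Y$, up to null sets. Hence
\begin{equation}\label{segments}
|X_z|=\int_{X_z}\big(1_U(x)-1_U(x+z)\big)\,dx\le(z\cdot D1_U)^-(B)
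=\int_{B\cap\pa^*U}(z\cdot\nu_U)^+\,d\len\,.
\end{equation}
For a smooth function in place of $1_U$, the inequality in \eqref{segments} follows by integrating along the segments $[x,x+z]\subset B$. It extends to $1_U$ by mollification, as $B$ is closed.

Now $\len$-a.e.\ point of $\pa^*U$ lies on an interface $\pa^*F_c\cap\pa^*F_{c'}$ with $c\cdot z\ge a\cdot z>c'\cdot z$. Orienting it so that $\nu=\nu_U$, we have $z\cdot n=z\cdot(c'-c)/\lambda<0$. Wherever the last integrand in \eqref{segments} is positive, we thus have
\[
0<z\cdot\nu<z\cdot(\nu-n)\le4\,|\nu-n|\,.
\]
Consequently, for every $z$,
\[
|X_z|\le\int_{B\cap J}|z\cdot\nu|\;1_{\{|z\cdot\nu|\le4|\nu-n|\}}\,d\len\,.
\]
At a given point of $J$, the integrand is at most $4|\nu-n|$, and it vanishes unless $z$ lies in a strip of width $8|\nu-n|$. The part of this strip in $\{|z|\le4\}$ has area at most $64|\nu-n|$. Integrating in $z$ and using \eqref{tilt}, we get
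\[
|X|\,|Y|\le256\int_{B\cap J}|\nu-n|^2\,d\len\le C\,\de(\F)\,.\qedhere
\]
\end{proof}

\section{Confined deformations of the reference honeycomb}\label{section confined}

We now prove the stability estimate for confined tilings. Translations are ruled out by a condition on the mean of $w-w_0$.

\begin{theorem}\label{thm confined}
If $\F$ is a confined tiling with $\int_\T(w-w_0)=0$, then
\begin{equation}\label{confined estimate}
\dd(\F,\HH)\le C\,\Big(\sqrt{\de(\F)}+V(\F)+\dd(\F,\HH)^2\Big)\,.
\end{equation}
\end{theorem}

The proof needs one fact from linear algebra. A {\it flow} is a real function $f(a,b)$ of the ordered pairs $a\sim b$ such that $f(b,a)=-f(a,b)$ and $f(a+\gamma,b+\gamma)=f(a,b)$ for $\gamma\in\Gamma$. We set
\begin{gather*}
\Div f(a)=\sum_{b\sim a}f(a,b)\,,\qquad
M(f)=\sum_{a\in\Lambda_0}\sum_{b\sim a}f(a,b)\,(b-a)\,,\\
\curl f(a,b,c)=f(a,b)+f(b,c)+f(c,a)\qquad\text{for mutually adjacent $a,b,c$}\,.
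\end{gather*}

\begin{lemma}\label{lemma flow}
Every flow satisfies $\max|f|\le C\,\big(\max|\Div f|+\max|\curl f|+|M(f)|\big)$.
\end{lemma}

\begin{proof}
Flows form a finite-dimensional space, so it suffices to show that $f=0$ when the right-hand side vanishes. Every closed path in the triangular lattice is a sum of boundaries of triangles. Thus $\curl f=0$ gives $f(a,b)=g(b)-g(a)$ for some $g:\Lambda\to\R$, and $\Div f=0$ says that $g$ is discrete harmonic. For each $e\sim0$, the function $a\mapsto g(a+e)-g(a)=f(a,a+e)$ is harmonic and periodic, hence constant by the maximum principle. So $f(a,b)=\xi\cdot(b-a)$ for some $\xi\in\R^2$, and
\[
0=\xi\cdot M(f)=\sum_{a\in\Lambda_0}\sum_{b\sim a}f(a,b)^2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm confined}]
Write $D=\dd(\F,\HH)$ and $\de=\de(\F)$. We may assume that
\begin{equation}\label{regime}
\sqrt\de<D\le\frac{\lambda\ell}4\,,
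\end{equation}
since \eqref{confined estimate} is trivial otherwise. For $a\sim b$ let
\[
m(a,b)=|F_a\cap H_b|\,,\qquad f(a,b)=m(a,b)-m(b,a)\,.
\]
Then $f$ is a flow. Recall from \eqref{separated} that $F_a\cap H_b$ is empty unless $a=b$ or $a\sim b$.

\medskip

\noindent{\it Step one}: We bound $D$ in terms of $f$. Lemma \ref{lemma monotone} applies to $X=F_a\cap H_b$ and $Y=F_b\cap H_a$, and gives $m(a,b)\,m(b,a)\le C\de$. The smaller factor is then at most $C\sqrt\de$, so $m(a,b)\le|f(a,b)|+C\sqrt\de$. Therefore
\begin{equation}\label{step one}
D=\sum_{a\in\Lambda_0}\sum_{b\sim a}m(a,b)\le C\,\big(\max|f|+\sqrt\de\big)\,.
\end{equation}

\medskip

\noindent{\it Step two}: We compute $\Div f$ and $M(f)$. First,
\begin{equation}\label{step two div}
\Div f(a)=|F_a\setminus H_a|-|H_a\setminus F_a|=|F_a|-1\,.
\end{equation}
Next, $w_0-w=b-a$ on $F_a\cap H_b$, and $\bigcup_{a\in\Lambda_0}F_a$ is a fundamental domain for $\Gamma$. Since $(a,b)\mapsto(b,a)$ permutes the $\Gamma$-orbits of adjacent pairs,
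\begin{equation}\label{step two mean}
M(f)=2\sum_{a\in\Lambda_0}\sum_{b\sim a}m(a,b)\,(b-a)=2\int_\T(w_0-w)=0\,.
\end{equation}

\medskip

\noindent{\it Step three}: For $a\sim b$, let $T_{ab}\subset H_b$ be the open equilateral triangle with apex $b$ whose base is the common edge of $H_a$ and $H_b$. We show that
\begin{equation}\label{step three}
\big|(F_a\cap H_b)\setminus T_{ab}\big|\le C\,\big(\sqrt\de+D^2\big)\,.
\end{equation}
Let $s=2D/\ell$, and let $S$ be the set of points of $H_b$ at distance less than $s$ from the line containing the common edge. By \eqref{regime} we have $s\le\lambda/2$, so $S$ is a trapezoid of height $s$ whose shorter base has length $\ell$. The set $S\setminus T_{ab}$ consists of two equilateral triangles of height $s$. Thus
\[
|S\setminus T_{ab}|\le C\,D^2\,,\qquad |F_b\cap S|\ge\ell s-|H_b\setminus F_b|\ge D\,.
\]
The sets $X=(F_a\cap H_b)\setminus S$ and $Y=F_b\cap S$ satisfy the hypothesis of Lemma \ref{lemma monotone}, because $b-a$ is normal to the common edge and points into $H_b$. Hence $|X|\le C\de/D\le C\sqrt\de$ by \eqref{regime}. Since $(F_a\cap H_b)\setminus T_{ab}\subset X\cup(S\setminus T_{ab})$, this proves \eqref{step three}.

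\medskip

\noindent{\it Step four}: We show that
\begin{equation}\label{step four}
\max|\curl f|\le C\,\big(\sqrt\de+D^2\big)\,.
\end{equation}
Let $a,b,c$ be mutually adjacent and in counterclockwise order, and let $p$ be the common vertex of their hexagons. The triangles $T_{ij}$, $i\sim j$, triangulate the plane. Let $\varphi$ be the continuous function which is affine on each of them, equals $1$ at $p$, and vanishes at all the other nodes.

By \eqref{div}, $\Div w_0^\perp=0$. Moreover $|n^\perp\cdot\nu|\le|\nu-n|$, and $P(\F)\le C$ by \eqref{regime}. So \eqref{div}, the Cauchy--Schwarz inequality and \eqref{tilt} give
\begin{equation}\label{test one}
\Big|\int_{\R^2}(w_0-w)^\perp\cdot\nabla\varphi\Big|\le\lambda\int_J\varphi\,|\nu-n|\,d\len\le C\sqrt\de\,.
\end{equation}
On the other hand,
\begin{equation}\label{test two}
\int_{\R^2}(w_0-w)^\perp\cdot\nabla\varphi=\sum_{i\in\Lambda}\sum_{j\sim i}\int_{F_i\cap H_j}(j-i)^\perp\cdot\nabla\varphi\,,
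\end{equation}
where only $j\in\{a,b,c\}$ contribute. The vector $(j-i)^\perp$ has length $\lambda$ and is parallel to the base of $T_{ij}$. Along that base, $\varphi$ vanishes unless $p$ is an endpoint, in which case it increases towards $p$ with slope $1/\ell$. Therefore, on $T_{ij}$,
\[
(j-i)^\perp\cdot\nabla\varphi=
\begin{cases}
\sqrt3&\text{if $(i,j)\in\{(a,b),(b,c),(c,a)\}$}\,,\\
-\sqrt3&\text{if $(i,j)\in\{(b,a),(c,b),(a,c)\}$}\,,\\
0&\text{otherwise}\,.
\end{cases}
\]
Replacing each integrand on the right of \eqref{test two} by this constant turns the sum into $\sqrt3\,\curl f(a,b,c)$. By \eqref{step three}, the error is at most $C(\sqrt\de+D^2)$. Together with \eqref{test one}, this proves \eqref{step four}.

\medskip

Inserting \eqref{step two div}, \eqref{step two mean} and \eqref{step four} in Lemma \ref{lemma flow}, we find $\max|f|\le C(\sqrt\de+V(\F)+D^2)$. Now \eqref{step one} gives \eqref{confined estimate}.
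\end{proof}

\section{Proof of Theorem \ref{thm main} and Theorem \ref{thm local}}\label{section proofs}

It remains to replace a tiling close to $\HH$ by a confined one. The areas may change in the process, which is harmless because the previous two sections impose no area constraint.

\begin{lemma}[Confinement]\label{lemma confine}
There is $\e_1=\e_1(\T)>0$ such that for every tiling $\E$ with $\dd(\E,\HH)\le\e_1$ one can find a tiling $\F$ with
\begin{equation}\label{replacement}
\dd(\F,\HH)\le\dd(\E,\HH)\,,\qquad P(\F)+\dd(\E,\F)\le P(\E)\,,
\end{equation}
and with $\dist(x,\HH(h))\le\ell/4$ for every $h$ and a.e.\ $x\in\F(h)$.
\end{lemma}

\begin{proof}
Let $\F$ minimize $P(\F)+\dd(\E,\F)$ among all tilings with $\dd(\F,\HH)\le\dd(\E,\HH)$. A minimizer exists by compactness and lower semicontinuity, and comparison with $\E$ gives \eqref{replacement}.

Fix $h$. For $r\ge0$ and $k\ne h$, set
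\begin{gather*}
\Omega_r=\{x\in\T:\dist(x,\HH(h))>r\}\,,\qquad A_r=\F(h)\cap\Omega_r\,,\qquad u(r)=|A_r|\le\e_1\,,\\
L_k(r)=\len\big(\Omega_r\cap\pa^*\F(h)\cap\pa^*\F(k)\big)\,.
\end{gather*}
Let $\G_{k,r}$ be the tiling obtained from $\F$ by transferring $A_r$ from chamber $h$ to chamber $k$. This erases an interface of length $L_k(r)$ and makes a cut along $\pa\Omega_r$. By the coarea formula, the cut has length $|u'(r)|$ for a.e.\ $r$. Thus, by the formulas for the perimeters of unions and intersections \cite[Theorem 16.3]{Maggi}, for a.e.\ $r>0$,
\[
P(\G_{k,r})=P(\F)-L_k(r)+|u'(r)|\,,\qquad P(A_r)=|u'(r)|+\sum_{k\ne h}L_k(r)\,.
\]
Since $A_r\subset\F(h)\setminus\HH(h)$, the transfer does not increase $\sum_j|\F(j)\setminus\HH(j)|$, so $\G_{k,r}$ is a competitor. As $\dd(\F,\G_{k,r})=u(r)$, minimality gives $L_k\le u+|u'|$.

Take $\e_1\le1$. The isoperimetric inequality on $\T$ provides $c=c(\T)>0$ such that
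\[
c\sqrt{u(r)}\le P(A_r)\le N\,\big(u(r)+|u'(r)|\big)\qquad\text{for a.e.\ $r>0$}\,.
\]
Require also that $\sqrt{\e_1}<c\,\ell/(16N)$. Then $Nu\le c\sqrt u/2$, so the nonincreasing function $\sqrt u$ satisfies $(\sqrt u)'\le-c/(4N)$ a.e.\ on $\{u>0\}$. If $u(\ell/4)$ were positive, we would obtain $\sqrt{u(0)}\ge c\,\ell/(16N)>\sqrt{\e_1}$, a contradiction. Hence $u(\ell/4)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm local}]
Let $\e_0\le\min\{\e_1,\ell/12\}$, and let $\F$ be given by Lemma \ref{lemma confine}. Since $\F$ is confined, $\de(\F)\ge0$ by Lemma \ref{lemma calibration}. Then \eqref{replacement} yields
\begin{equation}\label{cost}
0\le\de(\F)\le\de(\E)\,,\qquad\dd(\E,\F)\le\min\{\de(\E),2\e_0\}\le\sqrt{\de(\E)}\,.
\end{equation}
Let $w$ be the map associated with $\F$, and set
\[
v=\frac1N\int_\T(w_0-w)\,,\qquad\text{so that}\qquad|v|\le\frac\lambda N\,\dd(\F,\HH)\le\e_0\le\frac\ell{12}\,.
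\]
Since $\ell/4+\ell/12=\ell/3$, the tiling $\F-v$ is confined, and its associated map is $x\mapsto w(x+v)$. The periodicity of $w(x)-x$ gives $\int_\T(w(x+v)-w(x))\,dx=Nv$, that is,
\[
\int_\T\big(w(x+v)-w_0(x)\big)\,dx=0\,.
\]
So Theorem \ref{thm confined} applies to $\F-v$. Moreover,
\[
\dd(\F-v,\HH)=\dd(\F,v+\HH)\le\e_0+C|v|\le C\e_0\,.
\]
For $\e_0$ small enough, the quadratic term in \eqref{confined estimate} can therefore be absorbed, leaving
\[
\dd(\F,v+\HH)\le C\,\big(\sqrt{\de(\F)}+V(\F)\big)\,.
\]
We conclude by \eqref{cost}, the bound $V(\F)\le V(\E)+2\,\dd(\E,\F)$, and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
There is $\eta>0$ such that every unit-area tiling with $\de(\E)<\eta$ has $\alpha(\E)<\e_0$. Otherwise there would be unit-area tilings $\E_j$ with $\de(\E_j)\to0$ and $\alpha(\E_j)\ge\e_0$. A subsequence would converge with respect to $\dd$ to a unit-area tiling $\E_*$ with $\de(\E_*)\le0$ and $\alpha(\E_*)\ge\e_0$, contradicting \eqref{hales}.

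Now let $\E$ be a unit-area tiling. If $\de(\E)<\eta$, then Theorem \ref{thm local} applies after a relabeling and a translation, and gives $\alpha(\E)^2\le C_0^2\,\de(\E)$ because $V(\E)=0$. If $\de(\E)\ge\eta$, then $\alpha(\E)^2\le N^2\le N^2\de(\E)/\eta$. The theorem follows with
\[
\kappa=\frac1{P(\HH)}\,\min\Big\{\frac1{C_0^2},\frac\eta{N^2}\Big\}\,.\qedhere
\]
\end{proof}

\end{document}
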